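\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=6ex}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter\nrm{\lVert}{\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Kuratowski measure of noncompactness of Sobolev embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

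\begin{abstract}
We determine the Kuratowski measure of noncompactness of critical Sobolev embeddings into Lebesgue, Lorentz and Marcinkiewicz spaces.
For $V_0^{m,p}\to L^{p^*,r}$ with $p\le r\le p^*$, it equals the norm of the embedding times the norm of the difference operator from $\ell^p$ to $\ell^r$.
The same formula governs the limiting embeddings of $V_0^{1,n}$, including Trudinger's, and for $r>p^*$ we obtain an exact variational formula.
Unlike the ball measure, which always equals the norm, the Kuratowski measure takes its largest possible value precisely when the target is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Noncompactness}

Let $T\colon X\to Y$ be a bounded linear operator between quasinormed spaces with closed unit balls $B_X$ and $B_Y$.
Two classical numbers record how far $T$ is from being compact.
The \emph{ball measure of noncompactness} $\alpha(T)$ is the infimum of those $\rho>0$ for which finitely many translates of $\rho B_Y$ cover $T(B_X)$.
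The \emph{Kuratowski measure of noncompactness} $\gamma(T)$ is the infimum of those $d>0$ for which $B_X$ can be split into finitely many parts so that
\begin{equation*}
  \nrm{Tu-Tv}_Y\le d\quad\text{whenever $u$ and $v$ lie in the same part}.
\end{equation*}
The latter is the quantity originally introduced by Kuratowski~\cite{Kur} and used in the fixed point theorem of Darbo~\cite{Dar}. Both are treated in~\cite{ADL,EE}.
One has
\begin{equation*}
  \alpha(T)\le\nrm{T}\quad\text{and}\quad\alpha(T)\le\gamma(T)\le2\nrm{T},
\end{equation*}
where $2\nrm{T}$ is the diameter of $T(B_X)$.
Operators with $\alpha(T)=\nrm{T}$ are known as \emph{maximally noncompact}.

\subsection{Sobolev embeddings}

Throughout, $\Omega\subseteq\rn$ is a nonempty bounded open set.
The space $V_0^{m,p}(\Omega)$ consists of the real functions on $\Omega$ whose extension by zero belongs to $W^{m,p}(\rn)$, and it is normed by $\nrm{\nabla^mu}_p$.
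For $1\le p<n/m$ and $p^*=np/(n-mp)$, we consider the \emph{nonlimiting} embeddings
\begin{equation}\label{E:nonlimiting}
  I\colon V_0^{m,p}(\Omega)\to L^{p^*,r}(\Omega),\qquad p\le r\le\infty .
\end{equation}
The Lorentz space is endowed with $\nrm{f}_{p^*,r}=\nrm{t^{1/p^*-1/r}f^*(t)}_{L^r(0,\infty)}$, where $f^*$ is the nonincreasing rearrangement of $f$.
For $n\ge2$ and $n'=n/(n-1)$, we also consider the \emph{limiting} embeddings
\begin{equation}\label{E:limiting}
  I\colon V_0^{1,n}(\Omega)\to Y_r(\Omega),\qquad n\le r\le\infty,
\end{equation}
where
\begin{equation*}
  \nrm{f}_{Y_r}=\nrm*{t^{-\frac1r}\Bigl(\log\frac{2|\Omega|}{t}\Bigr)^{-\frac1{n'}-\frac1r}f^*(t)}_{L^r(0,|\Omega|)}.
\end{equation*}
In both scales, the smallest $r$ gives the optimal rearrangement-invariant target, which in~\eqref{E:limiting} is the space of Brezis and Wainger~\cite{BW}.
The choice $r=\infty$ gives a Marcinkiewicz space, namely weak $L^{p^*}$ or Trudinger's space $\exp L^{n'}$.

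All of these embeddings are maximally noncompact.
For~\eqref{E:nonlimiting}, this is due to Hencl~\cite{Hen} when $r=p^*$, to Bouchala~\cite{Bou} when $r<\infty$, and to Lang, Musil, Ol\v s\'ak and Pick~\cite{LMOP} when $r=\infty$.
For~\eqref{E:limiting}, it was shown by Lang, Mihula and Pick~\cite{LMP}.
A general principle for Marcinkiewicz targets was found by Mal\'y, Mihula, Musil and Pick~\cite{MMMP}, whose paper is our starting point.

The aim of this line of work is to say how noncompact a given embedding is.
As Edmunds and Lang~\cite{EL} point out, the ball measure falls short of that aim, because it does not register the enlargement of the target.
Attention has therefore turned to Bernstein numbers.
Lang and Mihula~\cite{LM}, extending work of Bourgain and Gromov~\cite{BG}, found their rate of decay for $r=p^*$ and showed that they all equal $\nrm{I}$ for $r=p$.
By the Lyusternik--Shnirelman theorem, the latter fact implies $\gamma(I)=2\nrm{I}$ for $r=p$.
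To our knowledge, $\gamma(I)$ has not been found for any larger $r$.

\subsection{The shift constant}

For $1\le p<\infty$ and $p\le r\le\infty$, we define the \emph{shift constant}
\begin{equation*}
  \kappa(p,r)=\sup\bigl\{\nrm{(a_\nu-a_{\nu+1})_{\nu\in\Z}}_{\ell^r}:\ a\text{ finitely supported},\ \nrm{a}_{\ell^p}\le1\bigr\}.
\end{equation*}
It enters the problem as follows.
Think of a function as a sum of concentrated bubbles with amplitudes $a_1,\dots,a_N$.
A finite partition of the unit ball can prescribe the amplitudes and shapes of the bubbles, but not their locations.
By Ramsey's theorem, some part contains two functions such that the $\nu$th bubble of the first sits where the $(\nu+1)$th bubble of the second does.
Our main task is to construct partitions in which nothing worse happens.

This use of Ramsey's theorem amounts to the fact that the shift graphs of Erd\H os and Hajnal~\cite{EH} have unbounded chromatic number.
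The simplest shift graph already appears, as a colouring problem, in the treatment of $L^\infty$ targets in~\cite{LMOP}.
Our decompositions into bubbles are variants of those of Solimini~\cite{Sol} and Jaffard~\cite{Jaf} and, in the limiting case, of Bahouri, Majdoub and Masmoudi~\cite{BMM}.
We prove the versions we need, since they must be compatible with finite partitions.

\subsection{Overview of the main results}

Section~\ref{S:combinatorics} supplies the combinatorial tools.
The central one is Lemma~\ref{L:matching}, which shows that \textbf{finitely many colours suffice to keep the bubbles of two functions from being permuted cyclically}.

Section~\ref{S:nonlimiting} deals with~\eqref{E:nonlimiting} for every order $m$.
Theorem~\ref{T:nonlimiting} gives \textbf{the exact value of the Kuratowski measure},
\begin{equation}\label{E:main}
  \gamma(I)=\kappa(p,r)\nrm{I}\quad\text{for $p\le r\le p^*$}.
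\end{equation}
The factor does not depend on $m$, $n$ or $\Omega$.
It is strictly decreasing in $r$, so in this range \textbf{the ratio $\gamma(I)/\alpha(I)$ identifies the target}.
For $r>p^*$, which includes the weak Lebesgue space, the theorem gives \textbf{an exact variational formula} and two-sided bounds.
We evaluate that formula in closed form only for $p=1$.

In Section~\ref{S:limiting}, Theorem~\ref{T:limiting} shows that \textbf{formula~\eqref{E:main} persists for the limiting embeddings}~\eqref{E:limiting}, with $p=n$ and $p^*=\infty$.
Thus, in both scales, \textbf{the embedding is maximally noncompact in Kuratowski's sense, that is, $\gamma(I)=2\nrm{I}$, if and only if its target is optimal}.

\section{Colourings and matchings}\label{S:combinatorics}

This section contains the part of the argument that involves no function spaces.
We begin with the basic properties of the shift constant.

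\begin{lemma}\label{L:kappa}
Let $1\le p<\infty$ and $1/p+1/p'=1$. Then $\kappa(p,p)=2$, $\kappa(p,\infty)=2^{1/p'}$ and $\kappa(1,r)=2^{1/r}$.
The function $r\mapsto\kappa(p,r)$ is strictly decreasing on $[p,\infty]$.
\end{lemma}

\begin{proof}
Young's convolution inequality gives $\kappa(p,r)\le2^{1/r+1/p'}$.
The three values follow by testing with long alternating sequences, with $(1,-1)$, and with a unit vector, respectively.
Let $p\le r_1<r_2\le\infty$. Testing with $(1,-1)$ again, we get $\kappa(p,r_1)\ge2^{-1/p}(2^{r_1}+2)^{1/r_1}>\kappa(p,\infty)$. Hence, by H\"older's inequality,
\begin{equation*}
  \kappa(p,r_2)\le\kappa(p,r_1)^{r_1/r_2}\kappa(p,\infty)^{1-r_1/r_2}<\kappa(p,r_1).\qedhere
\end{equation*}
\end{proof}

By a \emph{finite colouring} we mean a map with finite range.
All our lower bounds come from the next lemma.

\begin{lemma}\label{L:ramsey}
Let $T\colon X\to Y$ be a bounded linear operator and let $d>0$.
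\begin{enumerate}
\item Let $w_1,\dots,w_N$ belong to a vector space $E$, and set $w_0=w_{N+1}=0$. Assume that for every $M>N$ there are linear maps $g_1,\dots,g_M\colon E\to X$ such that
\begin{equation*}
  \nrm[\Big]{\sum_{\nu=1}^Ng_{s_\nu}w_\nu}_X\le1
  \quad\text{and}\quad
  \nrm[\Big]{T\sum_{\nu=0}^Ng_{s_\nu}(w_\nu-w_{\nu+1})}_Y\ge d
\end{equation*}
for all distinct $s_0,\dots,s_N\in\{1,\dots,M\}$. Then $\gamma(T)\ge d$.
\item Assume that for every $M$ there are $f_1,\dots,f_M\in X$ such that $\nrm{\sum b_sf_s}_X\le\nrm{b}_{\ell^p}$ and $\nrm{\sum b_sTf_s}_Y\ge d\nrm{b}_{\ell^r}$ for all $b\in\R^M$. Then $\gamma(T)\ge\kappa(p,r)d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a finite colouring of $B_X$.
Give the set $\{s_1<\dots<s_N\}$ the colour $c(\sum g_{s_\nu}w_\nu)$.
If $M$ is large, Ramsey's theorem~\cite{Ram} yields $s_0<\dots<s_N$ whose $N$-element subsets all have the same colour.
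Then $u=\sum_{\nu=1}^Ng_{s_\nu}w_\nu$ and $v=\sum_{\nu=1}^Ng_{s_{\nu-1}}w_\nu$ have the same colour, and $u-v=\sum_{\nu=0}^Ng_{s_\nu}(w_\nu-w_{\nu+1})$.
This proves (i). Part (ii) follows from (i) with $E=\R$ and $g_st=tf_s$.
\end{proof}

For upper bounds, we use a direct consequence of the definition of $\gamma(T)$.
Given finite colourings $c_k$ of $B_X$, $k\in\N$, there are $u_k,v_k\in B_X$ such that
\begin{equation}\label{E:pairs}
  c_k(u_k)=c_k(v_k)\quad\text{and}\quad\nrm{Tu_k-Tv_k}_Y\ge\gamma(T)-1/k.
\end{equation}
When passing to a subsequence, we keep the original indices $k$.

\begin{definition}
A \emph{matching} on a finite set $\II$ is an injective map $\theta$ from a subset of $\II$ into $\II$.
Its \emph{sites} are the pairs $(i,\theta(i))$ with $i$ in the domain of $\theta$, the pairs $(i,*)$ with $i$ outside the domain, and the pairs $(*,i)$ with $i$ outside the range. Here $*$ is an extra symbol.
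\end{definition}

Suppose that $\theta$ has no cycles, fixed points included.
Then $\II$ splits into chains $i,\theta(i),\theta^2(i),\dots$
Write these chains one after another, separated and enclosed by the symbol $*$.
In the resulting \emph{chain list}, each $i\in\II$ occurs once, and the pairs of consecutive entries are exactly the sites.
Given numbers $a_i\ge0$ and $a_*=0$, we may attach alternating signs to them along this list. It follows that
\begin{equation}\label{E:chain}
  \nrm{(a_i+a_{i'})_{(i,i')\text{ a site}}}_{\ell^r}\le\kappa(p,r)\nrm{(a_i)_{i\in\II}}_{\ell^p}.
\end{equation}

Bubbles will be located by dyadic cubes $Q=2^{-j}(l+[0,1)^n)$, where $j\in\Z$ and $l\in\Z^n$.
We write $j(Q)=j$, $l(Q)=l$ and $x(Q)=2^{-j}l$, and we call $j(Q)$ the \emph{level} of $Q$.
The \emph{relative position} of two dyadic cubes is
\begin{equation*}
  \rho(Q,R)=\bigl(j(R)-j(Q),\ 2^{\max\{j(Q),j(R)\}}(x(R)-x(Q))\bigr)\in\Z^{1+n}.
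\end{equation*}
Two sequences of dyadic cubes are \emph{attached} if their relative positions are bounded. This is an equivalence relation.
A finite family of such sequences is \emph{settled} if every coordinate of every relative position is constant, tends to $+\infty$, or tends to $-\infty$.
Any finite family becomes settled along a subsequence.
For two unattached members of a settled family, either the levels drift apart, or the levels differ by a constant and the distance, measured in side lengths, tends to infinity.

The \emph{$k$-type} of a tuple $(Q^1,\dots,Q^N)$ of dyadic cubes consists of
\begin{itemize}
\item the number $N$,
\item the residues of all $j(Q^i)$ and $l(Q^i)$ modulo $k!$,
\item the coordinates of all $\rho(Q^i,Q^{i'})$, truncated to the interval $[-k,k]$.
\end{itemize}
Tuples of bounded length have only finitely many $k$-types.

\begin{lemma}\label{L:matching}
Let $Q^1,\dots,Q^N,R^1,\dots,R^N$ be a settled family of sequences of dyadic cubes, indexed by an infinite subset of $\N$.
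Assume that $(Q^1_k,\dots,Q^N_k)$ and $(R^1_k,\dots,R^N_k)$ have the same $k$-type for every $k$.
Then there are a set $\II\subseteq\{1,\dots,N\}$, a matching $\theta$ on $\II$ and integers $\tau_1,\dots,\tau_N$ with the following properties.
\begin{enumerate}
\item Each $Q^i$ is attached to exactly one $Q^{i'}$ with $i'\in\II$, and each $R^i$ to exactly one $R^{i'}$ with $i'\in\II$.
\item For $i,i'\in\II$, the sequences $Q^i$ and $R^{i'}$ are attached if and only if $\theta(i)=i'$.
\item If $\theta(i)=i$, then $Q^i=R^i$. The matching has no cycles other than fixed points.
\item If $P\in\{Q^i,R^i\}$, $P'\in\{Q^{i'},R^{i'}\}$, and $j(P'_k)-j(P_k)$ is constant, then this constant is $\tau_{i'}-\tau_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the types agree, corresponding coordinates of $\rho(Q^i_k,Q^{i'}_k)$ and $\rho(R^i_k,R^{i'}_k)$ have the same limit in $\Z\cup\{\pm\infty\}$.
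In particular, $Q^i$ is attached to $Q^{i'}$ if and only if $R^i$ is attached to $R^{i'}$.
Let $\II$ contain one index from each class. Then (i) holds, and (ii) defines a matching.

If $\theta(i)=i$, then $j(Q^i_k)-j(R^i_k)$ is constant and divisible by $k!$, so it vanishes.
The same reasoning then applies to $l(Q^i_k)-l(R^i_k)$. Hence $Q^i=R^i$.

Let $J\subseteq\II$ be a cycle of $\theta$.
For $i,i'\in J$, write $i\prec i'$ if the first coordinate of $\rho(Q^i_k,Q^{i'}_k)$ tends to $+\infty$. This is a strict partial order.
If $i\prec i'$, then by (ii) the first coordinate of $\rho(R^{\theta(i)}_k,R^{\theta(i')}_k)$ tends to $+\infty$, and so $\theta(i)\prec\theta(i')$.
As $\theta$ permutes $J$ cyclically, one nonmaximal element would make all elements nonmaximal, which is impossible in a finite set.
Thus the order is empty, and the cubes $Q^i_k$ and $R^i_k$, $i\in J$, have comparable sizes.
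Knowing this, we can repeat the argument with each of the other $n$ coordinates.
We conclude that the sequences $Q^i$, $i\in J$, are mutually attached, so $J$ is a singleton. This proves (iii).

Finally, let $L$ bound the absolute values of all constant differences of levels, and fix an index $k$ with $k!\ge N(L+1)$.
The levels of our $2N$ cubes occupy at most $N$ residues modulo $k!$, so they miss $L$ cyclically consecutive residues.
We can therefore choose $\tau_i\equiv j(Q^i_k)\equiv j(R^i_k)\pmod{k!}$, all within a block of $k!-L$ consecutive integers.
If $\delta$ is the constant in (iv), then $\tau_{i'}-\tau_i-\delta$ is divisible by $k!$ and has absolute value less than $k!$. Hence it is zero.
\end{proof}

\section{Nonlimiting embeddings into Lorentz and Marcinkiewicz spaces}\label{S:nonlimiting}

In this section we compute the Kuratowski measure of~\eqref{E:nonlimiting}.
We assume that $1\le p<n/m$ and $p\le r\le\infty$, and we write $q=p^*$.
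The pointwise size of $\nabla^mu$ may be measured by any fixed norm.
Functions are extended by zero to $\rn$, the unit ball of $V_0^{m,p}(\Omega)$ is denoted by $B$, and $C$ stands for constants that depend only on $n$, $m$, $p$, $r$ and the chosen pointwise norm.

We first recall some properties of Lorentz spaces, see~\cite{BS}.
The functional $\nrm{\cdot}_{q,r}$ is equivalent to a norm, and
\begin{align}
  \nrm{f+g}_{q,r}&\le\beta^{-1/q}\nrm{f}_{q,r}+(1-\beta)^{-1/q}\nrm{g}_{q,r}\quad\text{for $\beta\in(0,1)$},\label{E:continuity}\\
  \nrm{f}_{q,r}&\le\nrm{f}_{q,p}^{p/r}\nrm{f}_{q,\infty}^{1-p/r}\le C\nrm{f}_{q,p}.\label{E:interpolation}
\end{align}
The first inequality follows from $(f+g)^*(t)\le f^*(\beta t)+g^*((1-\beta)t)$.
Setting $\phi_f(t)=2^{nt}\,|\{|f|>2^{nt/q}\}|$ for $t\in\R$, we have
\begin{equation}\label{E:phi}
  \nrm{f}_{q,r}=(n\log2)^{1/r}\nrm{\phi_f}_{L^{r/q}(\R)}^{1/q}.
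\end{equation}
For compactly supported functions $f_\nu$, the symbol $\bigoplus f_\nu$ denotes a sum of their translates with disjoint supports. The function $\phi$ of such a sum is $\sum\phi_{f_\nu}$.

Define $p_\mu$ by $1/p_\mu=1/q+\mu/n$ for $\mu=0,\dots,m$, so that $p_0=q$ and $p_m=p$.
The Sobolev--Lorentz inequality (see~\cite{Pee,Tar}) gives
\begin{equation}\label{E:sobolev}
  \nrm{u}_{q,p}+\sum_{\mu=0}^m\nrm{\nabla^\mu u}_{p_\mu}\le C\quad\text{for $u\in B$}.
\end{equation}
For a dyadic cube $Q$, set
\begin{equation*}
  D_Qu(y)=|Q|^{1/q}u\bigl(x(Q)+2^{-j(Q)}y\bigr).
\end{equation*}
The operator $D_Q$ preserves $\nrm{\cdot}_{q,r}$ and all the quantities in~\eqref{E:sobolev}.
Moreover, $D_QD_R^{-1}$ depends only on $\rho(Q,R)$, and
\begin{equation}\label{E:phi-shift}
  \phi_{D_Q^{-1}f}(t)=\phi_f(t-j(Q)).
\end{equation}
By scaling, mollification and~\eqref{E:continuity}, the norm of~\eqref{E:nonlimiting} is
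\begin{equation}\label{E:norm}
  \nrm{I}=\sup\{\nrm{w}_{q,r}:w\in C_c^\infty(\rn),\ \nrm{\nabla^mw}_p\le1\}.
\end{equation}

Let $\eps\in(0,1)$. We call a dyadic cube $Q$ \emph{$\eps$-heavy} for $u$ if $|Q|^{-1}\int_Q|u|>\eps|Q|^{-1/q}$.
The second part of the next lemma uses the pseudo-Poincar\'e argument, cf.~\cite{Led}.

\begin{lemma}\label{L:heavy}
A function $u\in B$ has at most $C\eps^{-q}$ cubes that are $\eps$-heavy.
If $H_j$ is the union of those of level $j$, and $\lambda_j=2\eps2^{jn/q}$, then
\begin{equation}\label{E:light}
  \lambda_j^q\,\bigl|\{|u|>\lambda_j\}\setminus H_j\bigr|\le C\eps^{q-p_1}\quad\text{for every $j\in\Z$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Mu$ be the dyadic maximal function of $u$.
Then $H_j\subseteq\{\mathcal Mu>\eps2^{jn/q}\}$, so the number of heavy cubes is at most
\begin{equation*}
  \sum_{j\in\Z}2^{jn}|\{\mathcal Mu>\eps2^{jn/q}\}|\le C\eps^{-q}\nrm{\mathcal Mu}_q^q\le C\eps^{-q}.
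\end{equation*}
On a cube of level $j$ that is not heavy, the mean of $u$ has absolute value at most $\lambda_j/2$.
By the inequalities of Chebyshev and Poincar\'e, the measure in~\eqref{E:light} is thus at most $C(2^j\lambda_j)^{-p_1}\nrm{\nabla u}_{p_1}^{p_1}$.
Since $np_1/q+p_1=n$, we have $\lambda_j^{q-p_1}2^{-jp_1}=(2\eps)^{q-p_1}$, and~\eqref{E:light} follows.
\end{proof}

\begin{lemma}\label{L:bubbles}
Let $r>p$ and $u_k\in B$.
Let $Q^i$, $i\in\II$, be a finite settled family of sequences of dyadic cubes, no two of which are attached.
Assume that there is $L$, independent of $k$, such that each $\eps$-heavy cube $Q$ of $u_k$ satisfies $|\rho(Q^i_k,Q)|\le L$ for some $i\in\II$.
Assume also that $D_{Q^i_k}u_k\to w_i$ in $L^1_{\mathrm{loc}}(\rn)$ for every $i\in\II$. Then the following hold.
\begin{enumerate}
\item There are $\tilde w_i\in C_c^\infty(\rn)$, arbitrarily close to $w_i$ in $L^{q,r}$, such that $\sum_{i\in\II}\nrm{\nabla^m\tilde w_i}_p^p\le1$.
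\item With $\vartheta=(1-p_1/q)(1-p/r)>0$, one has
\begin{equation*}
  \limsup_{k\to\infty}\nrm[\Big]{u_k-\sum_{i\in\II}D_{Q^i_k}^{-1}w_i}_{q,r}\le C\eps^\vartheta.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Set $A^i_k(y)=x(Q^i_k)+2^{-j(Q^i_k)}y$. We call $i'$ \emph{finer} than $i$ if $j(Q^{i'}_k)-j(Q^i_k)\to\infty$.
If $i\ne i'$ and neither is finer than the other, then $A^i_k$ and $A^{i'}_k$ map any fixed bounded set onto disjoint sets for large $k$.

By~\eqref{E:sobolev}, we have $w_i\in L^{q,p}$ and $\nabla^\mu w_i\in L^{p_\mu}$ for $\mu<m$.
Also, $\nabla^mw_i$ belongs to $L^p$ if $p>1$, and it is a finite measure if $p=1$.
In the latter case, integrals of $|\nabla^mw_i|$ refer to the total variation. This measure has no atoms, because $\nabla^{m-1}w_i$ is locally of bounded variation and $n\ge2$, see~\cite[Lemma~3.76]{AFP}.

To prove (i), we may pass to a subsequence along which $(A^i_k)^{-1}A^{i'}_k(0)$ either converges or tends to infinity whenever $i'$ is finer than $i$.
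Let $Z_i$ be the finite set of the limits obtained for a given $i$, and let $G_i$ be a bounded open set whose closure misses $Z_i$.
For large $k$, the sets $A^i_k(G_i)$ are pairwise disjoint.
Lower semicontinuity gives $\sum_i\int_{G_i}|\nabla^mw_i|^p\le1$.
Letting $G_i$ exhaust $\rn\setminus Z_i$, we obtain $\sum_i\int_{\rn}|\nabla^mw_i|^p\le1$.

Mollification does not increase these integrals, and it approximates $w_i$ in $L^{q,p}$.
Let $f$ be a mollification of $w_i$, and let $\eta_t=\eta(\cdot/t)$, where $\eta\in C_c^\infty(\rn)$, $0\le\eta\le1$, and $\eta=1$ on the unit ball.
As $t\to\infty$, we have $\eta_tf\to f$ in $L^{q,p}$ and, by H\"older's inequality,
\begin{equation*}
  \nrm{\nabla^m(\eta_tf)-\eta_t\nabla^mf}_p\le C\sum_{\mu<m}\nrm{\nabla^\mu f}_{L^{p_\mu}(\{|x|>t\})}\to0.
\end{equation*}
Multiplying by a constant slightly less than one, we obtain (i).

We turn to (ii). Let $K$ be large and such that $|\{|w_i|=K\}|=0$ for all $i$. Set
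\begin{equation*}
  E^i_k=A^i_k\bigl(\{y:|y|<K,\ |D_{Q^i_k}u_k(y)|\le K\}\bigr),
  \qquad E_k=\bigcup_{i\in\II}E^i_k,
  \qquad z_k=u_k\chi_{\rn\setminus E_k}.
\end{equation*}
If $K$ is large in terms of $L$, each heavy cube $Q$ of $u_k$ lies in $A^i_k(\{|y|<K\})$ for some $i$ with $|Q^i_k|\le2^{nL}|Q|$.
By Chebyshev's inequality, $|Q\setminus E_k|\le C2^{nL}K^{-q}|Q|$.
Summing over the at most $C\eps^{-q}$ heavy cubes of level $j$, we get
\begin{equation*}
  \lambda_j^q|H_j\setminus E_k|\le C2^{nL}K^{-q}\le\eps^{q-p_1}
\end{equation*}
for all $j$ and $k$, once $K$ is large enough.
Together with~\eqref{E:light}, this gives $\nrm{z_k}_{q,\infty}\le C\eps^{1-p_1/q}$.
Since $|z_k|\le|u_k|$, it follows from~\eqref{E:interpolation} and~\eqref{E:sobolev} that $\nrm{z_k}_{q,r}\le C\eps^\vartheta$.

Let $F^i_k$ be $E^i_k$ with all the sets $E^{i'}_k$ removed for which $i'$ is finer than $i$.
For large $k$, the sets $F^i_k$ form a partition of $E_k$, so that
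\begin{equation*}
  u_k=z_k+\sum_{i\in\II}u_k\chi_{F^i_k}.
\end{equation*}
The measure removed from $E^i_k$ is $o(|Q^i_k|)$.
Hence the functions $D_{Q^i_k}(u_k\chi_{F^i_k})$, which are bounded by $K$ and vanish for $|y|\ge K$, converge in measure to $w_i\chi_{\{|y|<K,\,|w_i|\le K\}}$.
They therefore converge in $L^{q,r}$ as well.
As $K\to\infty$, this truncation tends to $w_i$ in $L^{q,p}$, and (ii) follows.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{T:nonlimiting}
Let $m,n\in\N$, $1\le p<n/m$ and $p\le r\le\infty$. Let $I\colon V_0^{m,p}(\Omega)\to L^{p^*,r}(\Omega)$ be the embedding operator.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $r\le p^*$, then
\begin{equation*}
  \gamma(I)=\kappa(p,r)\nrm{I}.
\end{equation*}
\item If $r\ge p^*$, then
\begin{equation}\label{E:variational}
  \gamma(I)=\sup\nrm[\Big]{\bigoplus_{\nu=0}^N(w_\nu-w_{\nu+1})}_{p^*,r},
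\end{equation}
where $w_0=w_{N+1}=0$ and the supremum extends over all $N\in\N$ and $w_1,\dots,w_N\in C_c^\infty(\rn)$ with $\sum_\nu\nrm{\nabla^mw_\nu}_p^p\le1$. Moreover,
\begin{equation}\label{E:bounds}
  \max\{\kappa(p,r),2^{1/p^*}\}\nrm{I}\le\gamma(I)\le\kappa(p,p^*)\nrm{I}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Denote the supremum in~\eqref{E:variational} by $\Gamma$.

\emph{Step 1: lower bounds.}
Let $0<d<\nrm{I}$. By~\eqref{E:norm}, there are $w\in C_c^\infty(\rn)$ with $\nrm{\nabla^mw}_p=1$ and $0<t_1<t_2<\infty$ such that $\nrm{t^{1/q-1/r}w^*(t)}_{L^r(t_1,t_2)}>d$.
Given $M$, choose dyadic cubes $P_1,\dots,P_M$ so that the functions $f_s=D_{P_s}^{-1}w$ have disjoint supports in $\Omega$ and the intervals $(|P_s|t_1,|P_s|t_2)$ are disjoint.
The norm of $\sum b_sf_s$ in $V_0^{m,p}(\Omega)$ is $\nrm{b}_{\ell^p}$.
Using $(\sum b_sf_s)^*\ge|b_s|f_s^*$ on the $s$th interval, as in~\cite{LM}, we get $\nrm{\sum b_sf_s}_{q,r}\ge d\nrm{b}_{\ell^r}$.
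Lemma~\ref{L:ramsey}(ii) now gives $\gamma(I)\ge\kappa(p,r)\nrm{I}$ for every $r$.

Next, let $w_1,\dots,w_N$ be admissible in~\eqref{E:variational}, and let $G$ be a ball containing their supports.
Given $M$, choose cubes $P_1,\dots,P_M$ of one common, sufficiently high level so that the sets $x(P_s)+2^{-j(P_s)}G$ are disjoint and lie in $\Omega$.
Lemma~\ref{L:ramsey}(i), applied to the span of the $w_\nu$ with $g_s=D_{P_s}^{-1}$, yields $\gamma(I)\ge\Gamma$.
Taking $N=1$, we also see that $\Gamma\ge2^{1/q}\nrm{I}$.

If $r=p$, we are done, since $\gamma(I)\le2\nrm{I}=\kappa(p,p)\nrm{I}$. From now on, let $r>p$.

\emph{Step 2: the colourings.}
Fix $\eps\in(0,1)$. For each $u\in B$, list its $\eps$-heavy cubes in some order as $Q^1(u),\dots,Q^{N(u)}(u)$. By Lemma~\ref{L:heavy}, $N(u)$ is bounded.
The functions $D_Qu$, with $u\in B$ and $Q$ dyadic, form a bounded set in $W^{1,1}(\{|y|<k\})$.
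By the Rellich theorem, this set can be split into finitely many parts of diameter at most $1/k$ in $L^1(\{|y|<k\})$.
Let the colour $c_k(u)$ consist of the $k$-type of the list of heavy cubes, together with the part containing $D_{Q^i(u)}u$ for each $i$.

Choose $u_k$ and $v_k$ as in~\eqref{E:pairs}, and set $Q^i_k=Q^i(u_k)$ and $R^i_k=Q^i(v_k)$.
Along a subsequence, $N(u_k)=N(v_k)$ is constant, the family of all $Q^i$ and $R^i$ is settled, and $D_{Q^i_k}u_k\to w_i$ in $L^1_{\mathrm{loc}}$.
As the colours agree, $D_{R^i_k}v_k$ converges to the same function $w_i$.
Let $\II$, $\theta$ and $\tau_i$ be given by Lemma~\ref{L:matching}.
Applying Lemma~\ref{L:bubbles} to both sequences, we find $\tilde w_i\in C_c^\infty(\rn)$ such that the numbers $a_i=\nrm{\nabla^m\tilde w_i}_p$ satisfy $\sum_{i\in\II}a_i^p\le1$ and
\begin{equation}\label{E:remainder}
  \limsup_{k\to\infty}\nrm{u_k-v_k-f_k}_{q,r}\le C\eps^\vartheta,
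  \quad\text{where}\quad
  f_k=\sum_{i\in\II}\bigl(D_{Q^i_k}^{-1}\tilde w_i-D_{R^i_k}^{-1}\tilde w_i\bigr).
\end{equation}

\emph{Step 3: regrouping by sites.}
By Lemma~\ref{L:matching}(iii), fixed points of $\theta$ contribute nothing to $f_k$. We remove them from $\II$, after which $\theta$ has no cycles.
For a site $\sigma=(i,i')$, set $P^\sigma=Q^i$ and $\tau_\sigma=\tau_i$ if $i\ne*$. Otherwise, set $P^\sigma=R^{i'}$ and $\tau_\sigma=\tau_{i'}$.
Then
\begin{equation*}
  f_k=\sum_\sigma D_{P^\sigma_k}^{-1}h_\sigma,
  \quad\text{where}\quad
  h_\sigma=D_{P^\sigma_k}\bigl(D_{Q^i_k}^{-1}\tilde w_i-D_{R^{i'}_k}^{-1}\tilde w_{i'}\bigr)
\end{equation*}
and terms with index $*$ are omitted.
The function $h_\sigma\in C_c^\infty(\rn)$ does not depend on $k$, because attached sequences have constant relative position.
By~\eqref{E:norm}, with $a_*=0$,
\begin{equation}\label{E:site}
  \nrm{h_\sigma}_{q,r}\le(a_i+a_{i'})\nrm{I}.
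\end{equation}

No two of the sequences $P^\sigma$ are attached.
Redefine each summand $D_{P^\sigma_k}^{-1}h_\sigma$ to be zero on the supports of the summands with $j(P^{\sigma'}_k)-j(P^\sigma_k)\to\infty$.
Since $h_\sigma$ is bounded and these supports have measure $o(|P^\sigma_k|)$, this changes $f_k$ by $o(1)$ in $L^{q,r}$.
For large $k$, the new summands live on disjoint sets.
By~\eqref{E:continuity}, \eqref{E:phi} and~\eqref{E:phi-shift}, we conclude that
\begin{equation}\label{E:sum-phi}
  \limsup_{k\to\infty}\nrm{f_k}_{q,r}\le(n\log2)^{1/r}\limsup_{k\to\infty}\nrm{\Phi_k}_{L^{r/q}}^{1/q},
  \quad\text{where}\quad
  \Phi_k=\sum_\sigma\phi_{h_\sigma}\bigl(\cdot-j(P^\sigma_k)\bigr).
\end{equation}

\emph{Step 4: the case $r\le q$.}
The function $t\mapsto t^{r/q}$ is subadditive. Therefore \eqref{E:sum-phi}, \eqref{E:site} and~\eqref{E:chain} give
\begin{equation*}
  \limsup_{k\to\infty}\nrm{f_k}_{q,r}\le\Bigl(\sum_\sigma\nrm{h_\sigma}_{q,r}^r\Bigr)^{1/r}\le\kappa(p,r)\nrm{I}.
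\end{equation*}
Combining this with~\eqref{E:pairs}, \eqref{E:remainder} and~\eqref{E:continuity}, we obtain
\begin{equation*}
  \gamma(I)\le\beta^{-1/q}\kappa(p,r)\nrm{I}+C(1-\beta)^{-1/q}\eps^\vartheta.
\end{equation*}
Letting $\eps\to0$ and then $\beta\to1$ proves (a).

\emph{Step 5: the case $r\ge q$.}
Divide the sites into classes, putting $\sigma$ and $\sigma'$ together if $j(P^\sigma_k)-j(P^{\sigma'}_k)$ is constant.
For a class $\mathcal C$, set $\Psi_{\mathcal C}=\sum_{\sigma\in\mathcal C}\phi_{h_\sigma}(\cdot-\tau_\sigma)$.
By Lemma~\ref{L:matching}(iv), $\Phi_k$ is a sum of translates of the functions $\Psi_{\mathcal C}$, and the distances between the translation parameters tend to infinity.
Each $\Psi_{\mathcal C}$ is nonnegative, bounded and integrable, and it tends to zero at $\pm\infty$. Since $r/q\ge1$, it follows that
\begin{equation}\label{E:classes}
  \lim_{k\to\infty}\nrm{\Phi_k}_{L^{r/q}}
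  =\nrm[\big]{(\nrm{\Psi_{\mathcal C}}_{L^{r/q}})_{\mathcal C}}_{\ell^{r/q}}
  \le\nrm[\Big]{\sum_{\mathcal C}\Psi_{\mathcal C}}_{L^{r/q}}
  =\nrm[\Big]{\sum_\sigma\phi_{h_\sigma}(\cdot-\tau_\sigma)}_{L^{r/q}}.
\end{equation}
Write $\delta_\tau w(x)=2^{\tau n/q}w(2^\tau x)$, so that $\phi_{\delta_\tau w}=\phi_w(\cdot-\tau)$.
By Lemma~\ref{L:matching}(iv) again, for $\sigma=(i,i')$ the function $\delta_{\tau_\sigma}h_\sigma$ is the difference of $\delta_{\tau_i}\tilde w_i$ and a translate of $\delta_{\tau_{i'}}\tilde w_{i'}$.
Now go along the chain list of $\theta$, replacing $*$ by $0$ and each $i$ by a translate of $\delta_{\tau_i}\tilde w_i$.
Every index occurs only once, so the translations can be chosen successively in such a way that the consecutive differences are translates of the functions $\delta_{\tau_\sigma}h_\sigma$.
The resulting sequence is admissible in~\eqref{E:variational}.
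Hence \eqref{E:sum-phi}, \eqref{E:classes} and~\eqref{E:phi} show that $\limsup\nrm{f_k}_{q,r}\le\Gamma$.
As in Step~4, we deduce that $\gamma(I)\le\Gamma$, which proves~\eqref{E:variational}.

Finally, let $w_1,\dots,w_N$ be admissible. By~\eqref{E:phi}, the triangle inequality in $L^{r/q}$ and~\eqref{E:norm},
\begin{equation*}
  \nrm[\Big]{\bigoplus_{\nu=0}^N(w_\nu-w_{\nu+1})}_{q,r}^q
  \le\nrm{I}^q\sum_{\nu=0}^N\bigl(\nrm{\nabla^mw_\nu}_p+\nrm{\nabla^mw_{\nu+1}}_p\bigr)^q
  \le\kappa(p,q)^q\nrm{I}^q.
\end{equation*}
Together with Step~1, this gives~\eqref{E:bounds}.
\end{proof}

The next statement follows at once from Theorem~\ref{T:nonlimiting} and Lemma~\ref{L:kappa}.

\begin{corollary}\label{C:nonlimiting}
Let $I$ be as in Theorem~\ref{T:nonlimiting}. Then $\gamma(I)=2\nrm{I}$ if and only if $r=p$.
If $p=1$, then
\begin{equation*}
  \gamma(I)=2^{\max\{1/r,\,1-m/n\}}\nrm{I}\quad\text{for every $r\in[1,\infty]$}.
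\end{equation*}
\end{corollary}

\section{Limiting embeddings}\label{S:limiting}

In this section we treat~\eqref{E:limiting}, with the gradient measured in the Euclidean norm.
The bubbles now live on a logarithmic scale, and their positions in $\Omega$ no longer matter.
It will be enough to keep track of the rearrangements of positive and negative parts.

The \emph{logarithmic profile} of a measurable function $f$ on $\Omega$ is $F(s)=f^*(2|\Omega|e^{-s})$, $s\ge0$.
It is nondecreasing and vanishes on $[0,\log2]$. A change of variables shows that
\begin{equation*}
  \nrm{f}_{Y_r}=\NN_r(F),\quad\text{where}\quad\NN_r(F)=\nrm{s^{-1/n'}F(s)}_{L^r((0,\infty),\,ds/s)}.
\end{equation*}
For locally absolutely continuous $F$ on $[0,\infty)$ with $F(0)=0$, the inequalities of Hardy and H\"older give $\NN_n(F)\le n'\nrm{F'}_n$ and $\NN_\infty(F)\le\nrm{F'}_n$.
Since
\begin{equation}\label{E:interpolation-N}
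  \NN_r(F)\le\NN_n(F)^{n/r}\NN_\infty(F)^{1-n/r}\quad\text{for $n\le r\le\infty$},
\end{equation}
the best constant $H_r$ in $\NN_r(F)\le H_r\nrm{F'}_n$ is finite. Clearly $H_\infty=1$.
Both sides of this inequality are invariant under the dilations $F\mapsto\lambda^{1/n'}F(\cdot/\lambda)$.

Let $c_n=n\omega_n^{1/n}$, where $\omega_n$ is the volume of the unit ball.
By the P\'olya--Szeg\H o principle (see~\cite{BZ}), the logarithmic profile $F$ of a function $f\in V_0^{1,n}(\Omega)$ is locally absolutely continuous and
\begin{equation}\label{E:PS}
  c_n\nrm{F'}_n\le\nrm{\nabla f}_n,
\end{equation}
with equality for nonnegative radially nonincreasing functions.

\begin{theorem}\label{T:limiting}
Let $n\ge2$ and $n\le r\le\infty$. The embedding operator $I\colon V_0^{1,n}(\Omega)\to Y_r(\Omega)$ satisfies $\nrm{I}=H_r/c_n$ and
\begin{equation*}
  \gamma(I)=\kappa(n,r)\nrm{I}.
\end{equation*}
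In particular, $\gamma(I)=2\nrm{I}$ if and only if $r=n$. For the Marcinkiewicz target $Y_\infty(\Omega)$, one has
\begin{equation*}
  \gamma(I)=\frac{2^{1-1/n}}{n\omega_n^{1/n}}.
\end{equation*}
\end{theorem}

\begin{proof}
Set $S=H_r/c_n$. By~\eqref{E:PS}, $\nrm{I}\le S$.

\emph{Step 1: the lower bound.}
Let $0<d<S$. By density, there is $F$ with $F(0)=0$ and $c_n\nrm{F'}_n=1$ whose derivative is nonnegative, bounded and compactly supported in $(0,\infty)$, and which satisfies $\NN_r(F\chi_{(t_1,t_2)})>d$ for some $0<t_1<t_2<\infty$.
For $x_0\in\Omega$ and large $\lambda$, the function
\begin{equation*}
  x\mapsto\lambda^{1/n'}F\Bigl(\frac1\lambda\log^+\frac{2|\Omega|}{\omega_n|x-x_0|^n}\Bigr)
\end{equation*}
has norm one in $V_0^{1,n}(\Omega)$ and logarithmic profile $\lambda^{1/n'}F(\cdot/\lambda)$. Its support shrinks to $x_0$ as $\lambda\to\infty$.
Hence $\nrm{I}=S$.
Given $M$, take such functions $f_1,\dots,f_M$ with disjoint supports and with disjoint intervals $(\lambda_st_1,\lambda_st_2)$.
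As in the proof of Theorem~\ref{T:nonlimiting}, they satisfy the assumptions of Lemma~\ref{L:ramsey}(ii) with $p=n$.
Thus $\gamma(I)\ge\kappa(n,r)S$. This settles the case $r=n$, and we assume from now on that $r>n$.

\emph{Step 2: the colourings.}
For $u$ in the unit ball, let $U_+$ and $U_-$ be the logarithmic profiles of its positive and negative parts, and set $U=\max\{U_+,U_-\}$.
By~\eqref{E:PS},
\begin{equation}\label{E:energy}
  c_n^n\bigl(\nrm{U_+'}_n^n+\nrm{U_-'}_n^n\bigr)\le1.
\end{equation}
Fix $\eps\in(0,1)$. Call $j\in\Z$ \emph{heavy} for $u$ if $U(2^{j+1})>\eps2^{j/n'}$, and let $\Lambda(u)$ be the union of the intervals $[2^j,2^{j+1})$ over all heavy $j$.
If $j$ is heavy, then $s^{-1/n'}U(s)\ge\eps/4$ on $[2^{j+1},2^{j+2}]$. By Hardy's inequality, there are thus at most $C\eps^{-n}$ heavy integers, where $C$ depends only on $n$ and $r$.
Outside $\Lambda(u)$ we have $s^{-1/n'}U(s)\le\eps$, and so~\eqref{E:interpolation-N} gives
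\begin{equation}\label{E:light-limiting}
  \NN_r(U\chi_{(0,\infty)\setminus\Lambda(u)})\le C\eps^{1-n/r}.
\end{equation}

The rescaled profiles $U_\pm^{(j)}(s)=2^{-j/n'}U_\pm(2^js)$ form a precompact set in $C([0,k])$, and the unit ball of $V_0^{1,n}(\Omega)$ is precompact in $L^1(\Omega)$.
Split each of these sets into finitely many parts of diameter at most $1/k$.
We identify an integer $j$ with the dyadic cube $[0,2^{-j})^n$.
Let $c_k(u)$ consist of the $k$-type of the increasing list of heavy integers, the parts containing $U_\pm^{(j)}$ for each heavy $j$, and the part containing $u$.
Choose $u_k$ and $v_k$ as in~\eqref{E:pairs}, and denote their profiles by $U_{k,\pm}$, $U_k$ and $V_{k,\pm}$, $V_k$.

\emph{Step 3: reduction to the profiles.}
Let $W_k$ be the logarithmic profile of $u_k-v_k$, and set
\begin{equation*}
  G_k=\max\{U_{k,+}+V_{k,-},\ U_{k,-}+V_{k,+}\}.
\end{equation*}
Since $|u_k-v_k|\le\max\{u_k^++v_k^-,\ u_k^-+v_k^+\}$, we have $W_k(s)\le G_k(s+\log4)$.
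Given $\eta>0$, it follows that $W_k(s)\le G_k((1+\eta)s)$ for $s\ge s_0=\eta^{-1}\log4$.
On the other hand, $\nrm{u_k-v_k}_1\le1/k$, so $W_k(s_0)\to0$ and $\NN_r(W_k\chi_{(0,s_0)})\to0$.
Hence $\limsup\NN_r(W_k)\le(1+\eta)^{1/n'}\limsup\NN_r(G_k)$ along any subsequence, and we may let $\eta\to0$.

Define $\tilde G_k$ in the same way as $G_k$, but with $U_{k,\pm}\chi_{\Lambda(u_k)}$ and $V_{k,\pm}\chi_{\Lambda(v_k)}$ in place of $U_{k,\pm}$ and $V_{k,\pm}$.
By~\eqref{E:pairs} and~\eqref{E:light-limiting}, along any subsequence,
\begin{equation}\label{E:reduction}
  \gamma(I)\le\limsup_{k\to\infty}\NN_r(\tilde G_k)+C\eps^{1-n/r}.
\end{equation}

\emph{Step 4: regrouping by sites.}
Pass to a subsequence along which the number of heavy integers is constant, Lemma~\ref{L:matching} applies to the two lists, and the profiles $U_{k,\pm}$, rescaled at the $i$th heavy integer of $u_k$, converge locally uniformly to functions $F_{i,\pm}$.
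The profiles $V_{k,\pm}$, rescaled at the $i$th heavy integer of $v_k$, have the same limits.
Let $\II$ and $\theta$ be given by the lemma, and set
\begin{equation*}
  a_i=c_n\bigl(\nrm{F_{i,+}'}_n^n+\nrm{F_{i,-}'}_n^n\bigr)^{1/n}\quad\text{for $i\in\II$},\qquad a_*=0.
\end{equation*}
For fixed $L$ and large $k$, the intervals $[2^{j-L},2^{j+L}]$ around the heavy integers $j$ of $u_k$ with indices in $\II$ are disjoint.
Using~\eqref{E:energy} and lower semicontinuity, and then letting $L\to\infty$, we get $\sum_{i\in\II}a_i^n\le1$.
By the definition of $H_r$ and Lemma~\ref{L:kappa},
\begin{equation}\label{E:two-bounds}
  \NN_r(\max\{F_{i,+},F_{i,-}\})\le Sa_i
  \quad\text{and}\quad
  \NN_r(F_{i,+}+F_{i,-})\le2^{1/n'}Sa_i\le\kappa(n,r)Sa_i.
\end{equation}

Every heavy integer of $u_k$ or $v_k$ belongs to one site of $\theta$.
Thus, for a suitable fixed $L$ and large $k$, the function $\tilde G_k$ is supported in disjoint intervals of the form $[2^{j-L},2^{j+L}]$, one for each site.
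On the interval of a site $(i,i')$ with $i\ne i'$, we use
\begin{equation*}
  \tilde G_k\le U_k\chi_{\Lambda(u_k)}+V_k\chi_{\Lambda(v_k)}.
\end{equation*}
The first term vanishes there if $i=*$, and the second if $i'=*$.
By uniform convergence, dilation invariance and~\eqref{E:two-bounds}, the restriction of $\tilde G_k$ to this interval has norm at most $S(a_i+a_{i'})+o(1)$.

At a site $(i,i)$, the $i$th heavy integers of $u_k$ and $v_k$ coincide by Lemma~\ref{L:matching}(iii).
The rescaled function $G_k$ then converges to $F_{i,+}+F_{i,-}$, so the restriction of $\tilde G_k$ has norm at most $\kappa(n,r)Sa_i+o(1)$.

The norms of the restrictions add up in $\ell^r$.
We apply~\eqref{E:chain} to $\theta$ with its fixed points removed, and we use $r\ge n$, to obtain
\begin{equation*}
  \limsup_{k\to\infty}\NN_r(\tilde G_k)\le\kappa(n,r)S\Bigl(\sum_{i\in\II}a_i^n\Bigr)^{1/n}\le\kappa(n,r)S.
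\end{equation*}
Inserting this into~\eqref{E:reduction} and letting $\eps\to0$, we get $\gamma(I)\le\kappa(n,r)S$.
The last two assertions follow from Lemma~\ref{L:kappa} and $H_\infty=1$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item In $L^\infty$, a set of diameter $d$ lies in a ball of radius $d/2$, so $\gamma(T)=2\alpha(T)$ for operators into $L^\infty$.
Hence, for this target, the ball measure is forced to see what the Kuratowski measure sees.
This explains the exceptional behaviour of $L^\infty$ observed in~\cite{LMOP,MMMP}.
For instance, the value $2^{-1/p}$ given in~\cite{LMOP} for the ball measure of $\ell^p\to\ell^\infty$ is $\kappa(p,\infty)/2$.
\item Unlike Theorem~\ref{T:nonlimiting}, the proof of Theorem~\ref{T:limiting} uses positive and negative parts, and so it is confined to the first order.
We do not know whether~\eqref{E:main} holds for limiting embeddings of higher order.
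\end{enumerate}
\end{remark}

\end{document}
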